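# A direct reduction from the halting problem to semi-unification

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained, constructive proof that Turing machine halting many-one reduces to semi-unification. Earlier proofs depend on Hooper's nested simulation, which controls a machine on all configurations, including ill-formed ones. Our proof considers a single run of a queue machine. Each rule of the machine becomes one inequality. In any solution, every queue content is a position in one of finitely many terms, so the queue is bounded. Conversely, the prefix trees of the queue contents of a halting run form a solution.

## 1. Introduction

*Terms* are finite trees built from a countably infinite set of variables and one binary constructor $\to$. An instance of *semi-unification* is a finite set of formal inequalities $\sigma\le\tau$ between terms. A substitution $\varphi$ *solves* the instance if, for each of its inequalities $\sigma\le\tau$, there is a substitution $\psi$ with
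$$\psi(\varphi(\sigma))=\varphi(\tau).$$
We call $\psi$ a *witness*. It may depend on the inequality.

**Theorem.** *From a Turing machine $M$ and an input one can compute a semi-unification instance that is solvable if and only if $M$ halts on that input. Both implications hold constructively.*

### Previous results

Kfoury, Tiuryn and Urzyczyn [8] proved semi-unification undecidable. They relied on Hooper's construction for the Turing machine immortality problem [5]; see also Kari and Ollinger [6]. Dudenhefner [2] greatly simplified the passage from machine boundedness to semi-unification, while still assuming Hooper's theorem. Dörre and Rounds [1] proved undecidability of a different problem, in which cyclic terms are allowed.

The theorem as stated is due to Dudenhefner [3], who also verified it in Coq. His proof composes six reductions, through:

- two-counter machines;
- one-counter machines;
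- two uniform boundedness problems for two-stack machines;
- "simple" semi-unification.

The central step adapts Hooper's nested simulation. It is outlined in [3], and its full case analysis is carried out in about 2300 lines of Coq. To my knowledge, every earlier undecidability proof for finite terms either cites Hooper's construction or carries out a version of it.

### What is new

The contribution is a new reduction and its correctness proof. It uses no immortality, uniform boundedness, nested simulation or confluence. The only intermediate object is a queue machine with two rule schemes, and only its run from the initial configuration is examined. The complete proof is in Sections 2–6 and uses no outside result. Unlike the proof in [3], it has not been machine-checked.

The instances also have a very restricted shape. Every left-hand side is $\alpha\to\beta$ with $\alpha,\beta$ variables, and $\alpha=\beta$ in exactly one inequality. For comparison, semi-unification is decidable when no left-hand side contains a repeated variable [7, 4]. Section 7 recovers the two-inequality versions of the theorem that are also proved in [3].

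### The idea

Write $X/w$ for the subterm of $X$ at position $w$. Suppose that a substitution $\psi$ satisfies $\psi(X)/a=X'$ and $\psi(Y)/v=Y$. Then, for every word $p$,
$$X/ap=Y\quad\Longrightarrow\quad X'/pv=Y.$$
This is a queue step: remove $a$ at the front and append $v$ at the back. Since terms are finite, a solution bounds the queue.

For the converse we need distinct queue contents to have only short common prefixes and suffixes. We arrange this by keeping four differently padded copies of the tape in the queue.

Several ingredients are classical. Computation with queues goes back to Post [9]. The commutation of substitution with subterm selection also underlies [8, 2]. We share subtrees according to residual languages, as in the Myhill–Nerode construction. Our condition on prefixes and suffixes resembles the small overlap conditions of semigroup theory [11].

## 2. The queue machine

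A *queue machine* has a finite alphabet $\Sigma$, a finite set of states, an initial configuration $(s_0,w_0)$ with $w_0\in\Sigma^*$, and *rules*
$$(s,a)\mapsto(s',v),\qquad a\in\Sigma,\quad v\in\Sigma^+,$$
with at most one rule for each pair $(s,a)$. Such a rule takes a configuration $(s,ap)$ to $(s',pv)$. The *run* is the sequence $(s_0,w_0),(s_1,w_1),\dots$ obtained by applying rules for as long as possible. We call the $w_n$ the *queue words*.

Fix a letter $\#\in\Sigma$, the *marker*. The run is *marked* if:

- **(M1)** every queue word contains exactly four markers;
- **(M2)** every common prefix and every common suffix of two distinct queue words contains at most one marker.

**Lemma 1.** *From a Turing machine $M$ and an input one can compute a queue machine such that:*

1. *if $M$ makes at least $t$ steps, then some queue word has length greater than $t$;*
2. *if $M$ halts, then the run is finite and marked.*

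*Proof.* As usual, $M$ is deterministic and has one two-way infinite tape. Let $Q$ be its set of states, $\Gamma$ its tape alphabet and $\square$ its blank. Put $\Delta=\Gamma\cup(Q\times\Gamma)$.

Describe the configuration after $t$ steps, if there is one, by a map $C_t:\mathbb Z\to\Delta$, in which the scanned cell also records the state. Call a letter $(q,g)$ *halting* if $M$ halts in state $q$ on symbol $g$. Let the input and the head initially lie within cells $1,\dots,\ell$. The head moves at most one cell per step, so
$$C_t(j)=\square\quad\text{unless}\quad 1-t\le j\le \ell+t.\tag{1}$$
The next content of a cell depends only on that cell and its two neighbours. So from the table of $M$ we can read off a function $f:\Delta^3\to\Delta$ such that
$$C_{t+1}(j)=f\bigl(C_t(j-1),\,C_t(j),\,C_t(j+1)\bigr)$$
whenever $C_t$ contains no halting letter.

For each $C_t$ and each $i\in\{0,1,2,3\}$ define the *block*
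$$B_{4t+i}=C_t(1-t)\,C_t(2-t)\cdots C_t(\ell+2+3t+i).$$
Thus $|B_k|=\ell+2+k$. In particular, the blocks have pairwise distinct lengths.

The queue machine has alphabet $\Sigma=\Delta\cup\{\#\}$ and state set $\Delta^2$. It starts in state $s_0=(\square,\square)$ with queue
$$w_0=B_0\#B_1\#B_2\#B_3\#.$$
Its rules are
$$
\begin{aligned}
((a,b),\,c)&\mapsto((b,c),\,f(a,b,c))&&\text{for }a,b,c\in\Delta\text{ with }c\text{ not halting},\\
(s_0,\,\#)&\mapsto(s_0,\,\square\square\square\square\#).
\end{aligned}
$$

Suppose that the state is $s_0$ and the queue begins with $B_k\#$, where $k=4t+i$. Let $r=\ell+2+3t+i$ be the last cell of this block.

If $C_t$ contains a halting letter, then by (1) that letter lies in $B_k$. The queue machine stops there, without appending another marker.

Otherwise it reads all of $B_k$. By (1), the two cells before the block are blank. Hence the machine reads each $C_t(j)$ in state $(C_t(j-2),C_t(j-1))$ and appends $C_{t+1}(j-1)$. In total it appends $C_{t+1}(-t)\cdots C_{t+1}(r-1)$. The last two letters of $B_k$ are blank, so the state is again $s_0$. The machine now reads $\#$ and appends four blanks and a marker. By (1), these blanks are $C_{t+1}(r)\cdots C_{t+1}(r+3)$. So the machine has removed $B_k\#$, appended $B_{k+4}\#$, and returned to $s_0$.

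By induction, if $M$ makes $t$ steps, then $B_{4t}$ appears in the queue. This proves the first assertion. It also follows that the run is finite if $M$ halts.

It remains to show that this finite run is marked. Every rule preserves the number of markers, which gives (M1). For (M2), let $H$ consist of $w_0$ followed by all the appended words, in order. The words between consecutive markers of $H$ are $B_1,B_2,\dots$, and their lengths are distinct. Hence a word with two or more markers occurs in at most one place in $H$.

Each $w_n$ occupies an interval of $H$, and both endpoints of this interval strictly increase with $n$. If $w_m$ and $w_n$ share a prefix with two or more markers, then their intervals have the same left endpoint, so $m=n$. For suffixes, use the right endpoint. ∎

## 3. The instance

We first view binary terms as $\Sigma$-branching trees. List the alphabet as $\Sigma=\{a_1,\dots,a_k\}$, where $k\ge2$. A *tuple* is a term of the form
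$$\tau=\tau_{a_1}\to(\tau_{a_2}\to\cdots(\tau_{a_{k-1}}\to\tau_{a_k})\cdots).$$
Its components are uniquely determined, and we put $\tau/a=\tau_a$. If $\tau$ is not a tuple, then $\tau/a$ is undefined. For words, put $\tau/\varepsilon=\tau$ and $\tau/aw=(\tau/a)/w$. An equation containing such an expression asserts that the expression is defined.

If $\tau/w$ is defined, then induction on $w$ gives
$$|w|\le\operatorname{depth}(\tau)\qquad\text{and}\qquad \psi(\tau)/w=\psi(\tau/w)\quad\text{for every substitution }\psi.\tag{2}$$

For a variable $x$ and a word $w$, we define a term $w[x]$ that has $x$ at position $w$. Put $\varepsilon[x]=x$. Let $(aw)[x]$ be the tuple whose $a$-component is $w[x]$ and whose other components are distinct fresh variables, called *fillers*. Every use of this notation has its own fillers.

We always have $\varphi(w[x])/w=\varphi(x)$. Conversely, if $\tau/w=\varphi(x)$, then we can make $\varphi(w[x])=\tau$ by letting $\varphi$ send the fillers to the corresponding subterms of $\tau$.

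Now take distinct variables $e$, $y$, and $x_s$ for each state $s$. **The instance $\mathcal I$** consists of
$$
\begin{aligned}
e\to e\ &\le\ x_{s_0}\to w_0[y],\\
x_s\to y\ &\le\ a[x_{s'}]\to v[y]\qquad\text{for each rule }(s,a)\mapsto(s',v).
\end{aligned}
$$

**Lemma 2.** *$\mathcal I$ is solvable if and only if there are a term $Y$ and terms $X_s$, one for each state, such that:*

- **(A)** $X_{s_0}/w_0=Y$;
- **(B)** *for each rule $(s,a)\mapsto(s',v)$, some substitution $\psi$ satisfies $\psi(X_s)/a=X_{s'}$ and $\psi(Y)/v=Y$.*

*Proof.* Given a solution $\varphi$, put $X_s=\varphi(x_s)$ and $Y=\varphi(y)$. The first inequality forces $X_{s_0}=\varphi(w_0[y])$, which gives (A). A witness $\psi$ for the inequality of a rule satisfies
$$\psi(X_s)=\varphi(a[x_{s'}]),\qquad \psi(Y)=\varphi(v[y]),\tag{3}$$
which gives (B).

Conversely, put $\varphi(x_s)=X_s$, $\varphi(y)=Y$ and $\varphi(e)=e$. By (A) and (B), we can define $\varphi$ on the fillers so that $\varphi(w_0[y])=X_{s_0}$ and (3) holds for every rule. These choices do not conflict, because each filler occurs only once in $\mathcal I$. The first inequality then has the witness $e\mapsto X_{s_0}$, and the others have the witnesses from (B). ∎

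## 4. A solution bounds the queue

**Lemma 3.** *If (A) and (B) hold, then $X_{s_n}/w_n=Y$ for every configuration $(s_n,w_n)$ of the run.*

*Proof.* The case $n=0$ is (A). Suppose that a rule takes $(s,ap)$ to $(s',pv)$ and that $X_s/ap=Y$. With $\psi$ from (B), equation (2) gives
$$X_{s'}/pv=\psi(X_s)/apv=\psi(X_s/ap)/v=\psi(Y)/v=Y.\qquad∎$$

## 5. A finite marked run gives a solution

For a set of words $L$ and a word $p$, write $L/p=\{u: pu\in L\}$. Call $L$ *prefix-free* if none of its words is a proper prefix of another. In that case each $L/p$ is prefix-free, and $L/p=\{\varepsilon\}$ exactly when $p\in L$.

Take distinct variables $z_{L,b}$, all different from $y$, indexed by the finite sets $L\subseteq\Sigma^*$ and the letters $b\in\Sigma$. For finite prefix-free $L$, define its *prefix tree* $T(L)$ by recursion on the lengths of its words. Put $T(\{\varepsilon\})=y$. For every other $L$, including $L=\emptyset$, let $T(L)$ be the tuple with components
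$$
T(L)/b=\begin{cases}T(L/b)&\text{if }L/b\ne\emptyset,\\ z_{L,b}&\text{if }L/b=\emptyset.\end{cases}
$$
Induction on $p$ gives
$$T(L)/p=T(L/p)\quad\text{whenever }L/p\neq\emptyset.\tag{4}$$
In particular, $T(L)/p=y$ for every $p\in L$.

**Lemma 4.** *If the run is finite and marked, then there are terms satisfying (A) and (B).*

*Proof.* Let $W_s=\{w_n: s_n=s\}$. These sets are finite. By (M1) and (M2) they are prefix-free and do not contain $\varepsilon$. Put
$$X_s=T(W_s),\qquad Y=y.$$
Since $w_0\in W_{s_0}$, condition (A) holds.

For (B), fix a rule $(s,a)\mapsto(s',v)$ and put
$$K=W_s/a,\qquad L=W_{s'}.$$
If $K=\emptyset$, then $X_s/a$ is a variable other than $y$. It suffices to let $\psi$ send this variable to $X_{s'}$ and send $y$ to $v[y]$.

So assume $K\ne\emptyset$. Then $X_s/a=T(K)$. Whenever the run contains $(s,ap)$, it also contains $(s',pv)$. Hence
$$p\in K\ \Longrightarrow\ pv\in L.\tag{5}$$
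Call a word $p$ *live* if $K/p\neq\emptyset$. There are finitely many live words. If $p$ is live, then by (5) the set $L/p$ contains a nonempty word, so $T(L/p)$ is a tuple.

**Claim.** *If $p$ and $p'$ are live and $K/p=K/p'$, then $L/p=L/p'$.*

We may assume $p\ne p'$. Pick $u\in K/p=K/p'$. Then $apu$ and $ap'u$ are distinct queue words with the common suffix $u$. By (M2), $u$ contains at most one marker. By (M1), each of $p$ and $p'$ therefore contains at least $4-1-1=2$ markers.

By (5), $puv\in L$. By (M2), no other queue word begins with $p$. So $L/p=\{uv\}$. In the same way $L/p'=\{uv\}$, which proves the claim.

Define $\psi$ by
$$
\begin{aligned}
\psi(y)&=T(L/p)&&\text{for }p\in K,\\
\psi(z_{K/p,\,b})&=T(L/p)/b&&\text{for live }p\text{ and }b\in\Sigma,
\end{aligned}
$$
and let it fix all other variables. By the claim, these values do not depend on the choice of $p$. For the first line, note that $K/p=\{\varepsilon\}$ for every $p\in K$.

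We show by downward induction on $|p|$ that
$$\psi(T(K/p))=T(L/p)\quad\text{for every live }p.\tag{6}$$
If $p\in K$, this is the definition of $\psi(y)$. Otherwise both sides are tuples, and we compare their $b$-components.

- If $pb$ is live, the components are $\psi(T(K/pb))$ and $T(L/pb)$. They are equal by induction.
- If $pb$ is not live, they are $\psi(z_{K/p,\,b})$ and $T(L/p)/b$. They are equal by definition.

Taking $p=\varepsilon$ in (6) gives
$$\psi(X_s)/a=\psi(T(K))=T(L)=X_{s'}.$$
Finally, take any $p\in K$. By (5) we have $v\in L/p$, so (4) gives
$$\psi(Y)/v=T(L/p)/v=y=Y.$$
This proves (B). ∎

## 6. Proof of the theorem

Given $M$ and its input, compute the queue machine of Lemma 1 and then the instance $\mathcal I$. This does not require running $M$, since $w_0$ depends only on $C_0$ and the rules depend only on the table of $M$. The instance has at most $|\Delta|^3+2$ inequalities.

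Suppose that $M$ halts. By Lemma 1, the run is finite and marked. By Lemmas 4 and 2, $\mathcal I$ is solvable.

Suppose that $\mathcal I$ is solvable. Take the terms $X_s$ from Lemma 2, and let $d$ be their maximum depth. By Lemma 3 and (2), every queue word has length at most $d$. Simulate $M$ for up to $d$ steps. By Lemma 1 it cannot complete $d$ steps, so the simulation finds a halting configuration.

Both directions are constructive. The first builds a solution and its witnesses explicitly from a halting computation. The second computes a bound on the halting time from a solution and performs a bounded search. Every case distinction is decidable, and every choice is from an explicitly given nonempty finite set. The variables $z_{L,b}$ can be numbered by writing $L$ as a sorted list without repetitions. No use is made of excluded middle, Markov's principle, König's lemma or the fan theorem. ∎

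**Corollary.** *Semi-unification is RE-complete under many-one reductions.*

*Proof.* Hardness is the theorem. For membership, only finitely many values of a solution and its witnesses matter, so candidates can be enumerated and checked. ∎

## 7. Two inequalities

This section is not needed for the theorem. It recovers the restricted forms proved in [3]. That two inequalities suffice goes back to Pudlák [10]. The padding at the end of the proof is of the kind used in [3].

**Proposition.** *The theorem holds for instances with two inequalities. One may also require identical right-hand sides or, alternatively, identical left-hand sides.*

*Proof.* Let the given instance be $\sigma_i\le\tau_i$ for $1\le i\le m$. Write $\langle\cdots\rangle$ for $m$-tuples, coded by nested arrows as before. Take fresh variables $u_{ij}$ for $1\le i,j\le m$. Put $U_0=\langle\sigma_1,\dots,\sigma_m\rangle$ and $U_i=\langle u_{i1},\dots,u_{im}\rangle$ for $i\geq 1$. Consider
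$$\langle U_0,\dots,U_{m-1}\rangle\le\langle U_1,\dots,U_m\rangle,\qquad
\langle u_{11},\dots,u_{mm}\rangle\le\langle\tau_1,\dots,\tau_m\rangle.\tag{7}$$

If $\varphi$ solves (7) with witnesses $\rho$ and $\theta$, then $\varphi(u_{ij})=\rho^i(\varphi(\sigma_j))$. Hence $\theta\circ\rho^i$ is a witness for $\sigma_i\le\tau_i$.

Conversely, let $\varphi$ solve the given instance with witnesses $\psi_i$. For each variable $\alpha$ of $\varphi(U_0)$, put $\alpha^{(0)}=\alpha$ and take fresh copies $\alpha^{(1)},\dots,\alpha^{(m)}$. For $1\le i,j\le m$ put
$$\rho(\alpha^{(i-1)})=\alpha^{(i)},\qquad \theta(\alpha^{(i)})=\psi_i(\alpha),\qquad \varphi(u_{ij})=\rho^i(\varphi(\sigma_j)).$$
This solves (7) with witnesses $\rho$ and $\theta$.

Now write (7) as $\lambda_0\le\mu_0$ and $\lambda_1\le\mu_1$. With fresh variables $\gamma,\gamma_0,\gamma_1$, consider the two pairs
$$\lambda_0\to\gamma\le\mu_0\to\mu_1,\qquad \gamma\to\lambda_1\le\mu_0\to\mu_1,\tag{8}$$
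$$\lambda_0\to\lambda_1\le\mu_0\to\gamma_1,\qquad \lambda_0\to\lambda_1\le\gamma_0\to\mu_1.\tag{9}$$
A solution of either pair solves (7). Conversely, let $\varphi$ solve (7) with witnesses $\rho$ and $\theta$.

- For (8), let $\varphi(\gamma)$ be a variable occurring in neither $\varphi(\lambda_0)$ nor $\varphi(\lambda_1)$. Let $\rho$ send it to $\varphi(\mu_1)$, and let $\theta$ send it to $\varphi(\mu_0)$.
- For (9), put $\varphi(\gamma_1)=\rho(\varphi(\lambda_1))$ and $\varphi(\gamma_0)=\theta(\varphi(\lambda_0))$. ∎
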